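\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\DTV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\W}{\mathrm{W}_2}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ric}{\mathrm{Ric}}
\title{On the stability of cutoff for almost rigid curved diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Chafa\"i and Fathi proved a Wasserstein estimate for Langevin diffusions in
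  $\R^d$ whose spectral gap $\lambda_1$ equals the curvature $\rho$. They
  deduced a cutoff at time $\log(d)/(2\lambda_1)$, and asked what remains true
  when $\delta=\lambda_1/\rho-1$ merely tends to zero. We remove the rigidity
  assumption from their estimate and answer this question. From balls of radius
  $c\sqrt{d/\rho}$ with $c\geq1$, a cutoff always occurs, and the possible
  values of $2\rho$ times the critical time fill the interval between
  $\log\min(d,\log\frac1\delta)$ and $\log d$, up to bounded errors. Hence the
  rigid critical time is guaranteed exactly when
  $\delta\leq\exp(-d^{1-o(1)})$. For $c<1$ the threshold is exponential in $d$,
  and the rigid conclusion is guaranteed for all $c>0$ exactly when
  $\frac1d\log\frac1\delta\to\infty$. On weighted manifolds, the smallest
  possible worst-case Wasserstein mixing time is
  $\frac1{2\rho}(\log(2\log\frac1\delta)+o(1))$. A version for the Lichnerowicz
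  inequality covers the sphere and its perturbations. The main ingredient is a
  Gaussian lower bound on the tail of a first eigenfunction, valid down to
  probability $\delta$.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction and main results}

\subsection{Diffusions with uniformly convex potential}

Consider in $\R^d$ the Langevin equation
\begin{equation}\label{eq:sde}
  \dd X_t=-\nabla V(X_t)\dd t+\sqrt2\,\dd B_t,\qquad X_0=x,
\end{equation}
where $V$ is $\mathcal C^2$ and $\Hess(V)\geq\rho\mathrm I_d$ for some
$\rho>0$. The process $\sqrt\rho\,X_{t/\rho}$ is of the same type with
$\rho=1$, so we assume throughout that
\begin{equation}\label{eq:curv}
  \Hess(V)\geq\mathrm I_d.
\end{equation}
For general $\rho$, read $\lambda_1/\rho$ for the spectral gap, $\rho t$ for a
time $t$, and $\sqrt\rho\,R$ for a length $R$.

We write $\mathcal L=\Delta-\nabla V\cdot\nabla$ for the generator, $P_t$ for
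the semigroup, $\mu_t^x$ for the law of $X_t$, $\mu\propto\e^{-V}$ for the
invariant law, and $m$ for the mean of $\mu$. The operator $-\mathcal L$ has
discrete spectrum in $L^2(\mu)$, and its first positive eigenvalue satisfies
$\lambda_1\geq1$. The diffusion is called \emph{rigid} when $\lambda_1=1$. If
$(f_i)$ is an orthonormal basis of the eigenspace $E_1$ of $\lambda_1$, we set
\[
  \Lambda(x)=\sum_if_i(x)^2=\max\{f(x)^2:f\in E_1,\ \|f\|_{L^2(\mu)}=1\}.
\]

We use the quadratic Wasserstein distance $\W$, the total variation distance
$\DTV\in[0,1]$, the relative entropy $\HH$, and the Fisher information $\II$.
The mixing time from a non-empty set $S$ of initial conditions is
\[
  t_S=\inf\Bigl\{t\geq0:\sup_{x\in S}\W(\mu_t^x,\mu)\leq1\Bigr\}.
\]
A sequence of diffusions and sets $S$ has \emph{cutoff at time $\tau_d$} when,
for each $\varepsilon\in(0,1)$ and each of $\W$, $\DTV$, $\HH$, $\II$, the
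supremum over $x\in S$ of the discrepancy between $\mu_t^x$ and $\mu$ tends to
its maximal value ($1$ or $+\infty$) at $t=(1-\varepsilon)\tau_d$, and to $0$
at $t=(1+\varepsilon)\tau_d$. Balls $B(x,R)$ are closed, and $C$ is a universal
constant which may change from line to line.

\subsection{A Wasserstein estimate without rigidity}

In the rigid case, $\mu$ has a Gaussian factor by a theorem of \cite{CZ17}.
From this, \citet[Th.~1.1]{CF25} obtained
\begin{equation}\label{eq:CF}
  \W(\mu_t^x,\mu)^2\geq\e^{-2t}\Lambda(x)
  \quad\text{and}\quad
  \sup_{B(m,R)}\sqrt\Lambda=R,
\end{equation}
and then a cutoff at time $\log(d)/(2\lambda_1)$ from $B(m,c\sqrt d)$, for
every $c>0$. Motivated by the sphere, they asked for an analogue under the sole
assumption $\lambda_1\to1$. Our first result extends both parts of
\eqref{eq:CF}. For $\lambda\geq1$, $A\geq0$ and $\theta\in(0,1]$, let
\[
  \Psi_\lambda(A)=\beta_\lambda\frac{A}{(1+A)^{1-1/\lambda}},\qquad
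  \beta_\lambda=\sup_{k>2}\frac{k-2}{k^\lambda+1},\qquad
  J(\theta)=\log\frac1\theta-\frac{1-\theta^2}2 .
\]
The function $\Psi_\lambda$ is increasing and unbounded, and
$\beta_\lambda\uparrow\beta_1=1$ as $\lambda\downarrow1$. The number
$J(\theta)\geq0$ is the exponential rate of decay of the standard Gaussian
measure of $B(0,\theta\sqrt d)$.

\begin{theorem}[Main Wasserstein estimate]\label{th:main}
  Assume \eqref{eq:curv}. Then for all $x\in\R^d$ and $t\geq0$,
  \begin{equation}\label{eq:main}
    \Psi_{\lambda_1}\bigl(\e^{-2\lambda_1t}\Lambda(x)\bigr)
    \leq\W(\mu_t^x,\mu)^2
    \leq\e^{-2t}\int|y-x|^2\dd\mu(y).
  \end{equation}
  If moreover $\lambda_1\leq1+\delta$ with $\delta\in(0,1]$, and
  $\ell=\log(1/\delta)$, then for all $R\geq0$ and $\theta\in(0,1]$,
  \begin{equation}\label{eq:ball}
    \sup_{B(m,R)}\sqrt\Lambda
    \geq\min\Bigl\{R-\theta\sqrt d,\ \sqrt{2(\ell-dJ(\theta))_+}\Bigr\}-C.
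  \end{equation}
\end{theorem}

The upper bound in \eqref{eq:main} is the classical contraction. When
$\lambda_1=1$, we have $\Psi_1(A)=A$, and letting $\delta\to0$ and then
$\theta\to0$ gives back \eqref{eq:CF}, up to the additive constant in
\eqref{eq:ball}. The lower bound of \cite{CF25} has a second term, at most
$d\e^{-4t}$, which plays no role for the balls considered here and which we do
not keep.

With $\theta=1$ and $R$ large, \eqref{eq:ball} says that an almost rigid
diffusion is at least as slow as an Ornstein--Uhlenbeck (OU) process started at
distance about $\sqrt{2\ell}$ from its mean. This distance is optimal, including the
factor $2$, see Corollary~\ref{co:riem}. The power of $A$ in $\Psi_\lambda$ is
optimal as well, see Section~\ref{ss:lip}.

\subsection{Cutoff for almost rigid diffusions}

Fix a sequence $\delta_d\in(0,1]$ tending to $0$, and set
$\ell_d=\log(1/\delta_d)$. We call a sequence of potentials $V^{(d)}$ on $\R^d$
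\emph{admissible} when it satisfies \eqref{eq:curv} and
$\lambda_1^{(d)}\leq1+\delta_d$ for all $d$. We omit the superscript $(d)$.

\begin{corollary}[Cutoff and range of critical times]\label{co:range}
  Let $c\geq1$ and $S=B(m,c\sqrt d)$.
  \begin{enumerate}[label=(\roman*)]
  \item Every admissible sequence has cutoff at time $t_S$, and for large $d$,
    \begin{equation}\label{eq:range}
      \tfrac12\log\min(d,\ell_d)-C\leq t_S\leq\tfrac12\log d+\tfrac12\log(1+c^2).
    \end{equation}
  \item If $\frac12\log\min(d,\ell_d)\leq\tau_d\leq\frac12\log d$, then some
    admissible sequence satisfies $t_S=\tau_d+O(1)$.
  \end{enumerate}
\end{corollary}

Thus the cutoff itself is stable, however slowly $\lambda_1$ tends to $1$, but
its location is not. For instance, the proof shows that the potential
\[
  V(x)=\frac{x_1^2}2+(|x_1|-d^{1/4})_+^4+\frac d2(x_2^2+\cdots+x_d^2)
\]
has $\lambda_1\leq1+\e^{-\sqrt d/2}$ for large $d$, and cutoff at time
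$\frac14\log d$. The next theorem determines how fast $\delta_d$ must decay for
the conclusion of \cite{CF25} to hold unchanged. There is a transition at
$c=1$.

\begin{theorem}[Threshold for the stability of the critical time]\label{th:threshold}
  For $c>0$, say that $(\delta_d)$ is $c$-stable when every admissible sequence
  has cutoff at time $\log(d)/(2\lambda_1)$ from $B(m,c\sqrt d)$.
  \begin{enumerate}[label=(\roman*)]
  \item For $c\geq1$, $(\delta_d)$ is $c$-stable if and only if
    $\liminf_{d\to\infty}\log(\ell_d)/\log(d)\geq1$.
  \item For $c<1$, there is $j(c)>0$ such that $(\delta_d)$ is $c$-stable if
    $\liminf\ell_d/d>J(c)$, and is not $c$-stable if $\liminf\ell_d/d<j(c)$.
    For small $c$,
    \[
      \tfrac17\log\tfrac1c\leq j(c)\leq J(c)\leq\log\tfrac1c.
    \]
  \item $(\delta_d)$ is $c$-stable for every $c>0$ if and only if
    $\ell_d/d\to\infty$.
  \end{enumerate}
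\end{theorem}

The counterexamples in (i) and (ii) use different mechanisms. In (i), a wall at
distance $\sqrt{2\ell_d}$ truncates the almost Gaussian coordinate. In (ii),
the whole ball lies in a region which is exponentially unlikely at equilibrium.
There a strong force brings this coordinate near zero, before the other
coordinates have had time to spread.

\subsection{Riemannian manifolds}

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold of dimension
$n$, without boundary, with distance $d_M$ and with a probability measure
$\mu=\e^{-V}\mathrm{vol}$, where $V$ is smooth. For $N\in[2,\infty]$ with
$N\geq n$, the condition $\mathrm{CD}(1,N)$ reads
\[
  \Ric+\Hess(V)-\frac{\nabla V\otimes\nabla V}{N-n}\geq g.
\]
The fraction is omitted if $N=\infty$, and also if $N=n$, in which case $V$
must be constant. The above notation still makes sense, and the Lichnerowicz
inequality gives $\lambda_1\geq N/(N-1)$, with equality for the round sphere of
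dimension $N$ and radius $\sqrt{N-1}$. For $N=\infty$, formulas are understood
as limits.

\begin{theorem}[Estimate on weighted manifolds]\label{th:riem}
  Under $\mathrm{CD}(1,N)$, the estimate \eqref{eq:main} holds with $d_M(x,y)$
  in place of $|y-x|$. If $\lambda_1\leq(1+\delta)\frac N{N-1}$ with
  $\delta=\e^{-\ell}\in(0,1]$, then
  \begin{equation}\label{eq:supN}
    \sup_M\sqrt\Lambda\geq\sqrt{N(1-\delta^{2/N})}-C.
  \end{equation}
  If in addition $N=\infty$, then for all $o\in M$ and $R\geq0$,
  \begin{equation}\label{eq:ballM}
    \sup_{B(o,R)}\sqrt\Lambda
    \geq\min\Bigl\{R-\int d_M(o,y)\dd\mu(y),\ \sqrt{2\ell}\Bigr\}-C.
  \end{equation}
\end{theorem}

\begin{corollary}[Fastest mixing at a given deficit]\label{co:riem}
  Let $\delta=\e^{-\ell}\in(0,1]$.
  \begin{enumerate}[label=(\roman*)]
  \item Over all $\mathrm{CD}(1,\infty)$ weighted manifolds with
    $\lambda_1\leq1+\delta$,
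    \[
      \inf t_M=\tfrac12\log(2\ell)+o(1)\quad\text{as }\delta\to0.
    \]
    Any sequence of $\mathrm{CD}(1,\infty)$ weighted manifolds with
    $\lambda_1\to1$ and $t_M<\infty$ has cutoff at time $t_M$ from $S=M$.
  \item Over all closed manifolds of dimension $N\geq2$ with $V$ constant,
    $\Ric\geq g$, and $\lambda_1\leq(1+\delta)\frac N{N-1}$, we have, with
    universal error terms,
    \[
      \inf t_M=\tfrac12\log(1+\min(N,\ell))+O(1),\qquad
      \sup t_M=\tfrac12\log N+O(1).
    \]
  \end{enumerate}
\end{corollary}

In particular, when $N\to\infty$ and $\delta\to0$, Brownian motion has a cutoff
on the manifolds in (ii). It is forced to occur at the critical time
$\frac12\log N$ of the sphere, known from \cite{SC94}, exactly when
$\delta\leq\exp(-N^{1-o(1)})$.

\subsection{Earlier work}

For non-negatively curved diffusions, \cite{Sal25} proved that the product
condition implies cutoff in total variation. The mixing window was further
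studied by \cite{PS25,PS26} and \cite{Ped26}. These results bound the width of
the transition, and need a divergent mixing time as an input. What we add is
this divergence and the optimal bounds on the location. The passage from $t_S$
to the four cutoffs follows \cite{CF25} and \cite{PS25}.

The stability of the spectral gap bound was studied by \cite{CoF20},
\cite{BF22}, \cite{FGS24}, and \cite{FV26}. In these works, the law of a first
eigenfunction $f$, or of a suitable marginal, is shown to be close to a
Gaussian or Beta law in Wasserstein distance. We take from \cite{BF22} and
\cite{FGS24} the idea that the Bochner formula makes
$|\nabla f|^2+\lambda_1f^2/N$ almost constant, and that this can be combined
with Stein's method, as in \cite{Mec09}. We use it to reach tail events of
probability $\delta$, and we then locate these events in balls of
exponentially small measure.

The obstacle pointed out in \cite{CF25} is the lack of a Lipschitz bound on
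$f$. No such bound exists, see Section~\ref{ss:lip}. We use instead the Harnack
inequality of \cite{Wan97}, together with the infimum convolution inequality of
\cite{BG99} and \cite{BGL01}, applied to $\mu_t^x$. Reading a Harnack
inequality as a reverse transport inequality is a known idea, see \cite{BGL01}
and \cite{AlC23}.

\section{Further comments}

\subsection{Growth of eigenfunctions}\label{ss:lip}

Take $d=1$ and let $V''-1$ be non-negative, compactly supported, and not
identically zero. Then $\lambda_1>1$ by \cite{CZ17}, and $\lambda_1$ can be made
arbitrarily close to $1$ by \eqref{eq:CR} below. For large $x$ we have
$V'(x)=x+b$ for a constant $b$, so an eigenfunction solves the Hermite equation
$f''-wf'+\lambda_1f=0$ in the variable $w=x+b$. The solutions which are square
integrable against $\e^{-w^2/2}$ at $+\infty$ are the multiples of the Hermite
function of index $\lambda_1$, which is equivalent to $w^{\lambda_1}$. Hence $f$
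is not Lipschitz. Moreover $\Lambda(x)$ is of order $x^{2\lambda_1}$, while
$\W(\mu_t^x,\mu)^2=O(x^2)$. The growth $A^{1/\lambda}$ of $\Psi_\lambda(A)$ in
\eqref{eq:main} therefore cannot be improved.

\subsection{Spectral gap and diameter}

Truncated one-dimensional models are extremal in the comparison between
spectral gap and diameter of \cite{Kro92} and \cite{BQ00}, by which a small
deficit forces a large diameter. A large diameter does not force slow mixing, as
the potentials of Lemma~\ref{le:wall} on the real line show.
Corollary~\ref{co:riem} says that the truncated models are nevertheless
asymptotically extremal for the mixing time.

\subsection{Small balls}

Two points are left open when $c<1$. We do not identify the exact exponential
rate between $j(c)$ and $J(c)$. Below the threshold, the rigid critical time
fails, and we do not know whether every admissible sequence still has a cutoff
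at some other time. By Lemma~\ref{le:cutoff}, it would suffice that
$t_S\to\infty$. By \eqref{eq:ballM}, this holds whenever
$c\sqrt d-\int|y-m|\dd\mu(y)\to\infty$.

\section{Proofs}

\subsection{Preliminaries on functional inequalities}

We write $\lambda=\lambda_1$, and $d_M$ also denotes the Euclidean distance.
The following facts are classical under \eqref{eq:curv} or
$\mathrm{CD}(1,\infty)$, see \cite{BGL14} and \cite{BGL01}.
\begin{enumerate}[label=(F\arabic*)]
\item The function $t\mapsto\e^t\W(\mu_t^x,\mu)$ is non-increasing.
\item Let $\nu$ be $\mu$, or $\mu_t^x$, or a probability measure $\e^{-U}\dd x$
  on $\R^d$ with $U-\frac12|\cdot|^2$ convex and possibly infinite. Then $\nu$
  satisfies the Poincar\'e inequality with constant $1$, the inequalities
  $\W(\cdot,\nu)^2\leq2\HH(\cdot\mid\nu)\leq\II(\cdot\mid\nu)$, and
  $\nu(\varphi\geq\int\varphi\,\dd\nu+s)\leq\e^{-s^2/2}$ for $s\geq0$ and
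  $1$-Lipschitz $\varphi$. Moreover, for bounded continuous $\varphi$,
  \[
    \log\int\e^{Q_1\varphi}\dd\nu\leq\int\varphi\,\dd\nu,
    \quad\text{where}\quad
    Q_\tau\varphi(y)=\inf_z\Bigl\{\varphi(z)+\frac{d_M(y,z)^2}{2\tau}\Bigr\}.
  \]
\item For bounded $\varphi\geq0$ and $s>0$,
  $(P_s\varphi(y))^2\leq P_s(\varphi^2)(z)\exp\bigl(d_M(y,z)^2/(\e^{2s}-1)\bigr)$.
\item For $t\geq0$,
  $\II(\mu_{t+2}^x\mid\mu)\leq\HH(\mu_{t+1}^x\mid\mu)\leq\frac12\W(\mu_t^x,\mu)^2$.
\item For $f\in E_1$ and $p\geq2$,
  $\|f\|_{L^p(\mu)}\leq(p-1)^{\lambda/2}\|f\|_{L^2(\mu)}$.
\end{enumerate}
We also need the following variant of an inequality of \cite{PS25}:
\begin{equation}\label{eq:WTV}
  \W(\mu_t^x,\mu)^2\leq8\log\frac1{1-\DTV(\mu_t^x,\mu)}.
\end{equation}
Indeed, the normalized minimum of $\mu_t^x$ and $\mu$ has density at most
$1/(1-\DTV(\mu_t^x,\mu))$ with respect to each of them. We apply the Talagrand
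inequality in (F2) twice, and then the triangle inequality.

\begin{lemma}[Reduction to the mixing time]\label{le:cutoff}
  If $t_S$ is finite and tends to infinity, then there is cutoff at time $t_S$.
\end{lemma}

\begin{proof}
  Let $w(t)=\sup_{x\in S}\W(\mu_t^x,\mu)$. By (F1), $w(t_S+s)\leq\e^{-s}$ and
  $w(t_S-s)\geq\e^s$ for $0<s\leq t_S$. Take $s=\varepsilon t_S$. The upper
  bound passes to $\HH$, $\II$ and $\DTV$ by (F4) and the Pinsker inequality.
  The lower bound passes to them by (F2) and \eqref{eq:WTV}.
\end{proof}

Our examples have potentials whose first two derivatives grow polynomially.
Integration by parts then gives $\int(x_1-m_1)\partial_1V\dd\mu=1$ and
$\int(\partial_1V)^2\dd\mu=\int\partial_{11}V\dd\mu$, whence the
Cram\'er--Rao bound
\begin{equation}\label{eq:CR}
  \lambda\leq\frac1{\Var_\mu(x_1)}\leq\int\partial_{11}V\,\dd\mu.
\end{equation}

\subsection{Tails of the first eigenfunction}

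In this subsection we assume $\mathrm{CD}(1,N)$, or \eqref{eq:curv} with
$N=\infty$, and $\lambda\leq(1+\delta)\frac N{N-1}$ with
$\delta=\e^{-\ell}\in(0,1]$. In particular $\lambda\leq4$. We fix $f\in E_1$ with
$\|f\|_{L^2(\mu)}=1$.

\begin{lemma}[Stein-type inequality]\label{le:stein}
  Let $\eta>0$, $\kappa=(1+\delta)(1+\eta)$, and $a>0$ with $\kappa a^2<N$. Then
  \begin{equation}\label{eq:stein}
    \int_{\{f\geq a\}}f\,\dd\mu
    \geq\frac1{162}\Bigl(1-\frac{\kappa a^2}N\Bigr)^{N/2}
    -\frac\delta\eta\,\frac{\kappa a}{1-\kappa a^2/N}.
  \end{equation}
\end{lemma}

\begin{proof}
  For a symmetric $n\times n$ matrix $H$, a real $w$, and
  $s=\mathrm{Tr}(H)+w$, expanding the squares gives
  \[
    \|H\|_{\mathrm{HS}}^2+\frac{w^2}{N-n}-\frac{s^2}N
    =\Bigl\|H-\frac sN\mathrm I_n\Bigr\|_{\mathrm{HS}}^2
    +\frac1{N-n}\Bigl(w-\frac{N-n}Ns\Bigr)^2.
  \]
  When $N=n$ we take $w=0$ and omit the terms with $N-n$. Apply this with
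  $H=\Hess(\varphi)$ and $w=-\nabla V\cdot\nabla\varphi$, where
  $\varphi\in\mathcal C_c^\infty$. The integrated Bochner formula yields
  \[
    \Bigl(1-\frac1N\Bigr)\int(\mathcal L\varphi)^2\dd\mu
    \geq\int|\nabla\varphi|^2\dd\mu
    +\int\Bigl\|\Hess(\varphi)-\frac{\mathcal L\varphi}Ng\Bigr\|_{\mathrm{HS}}^2\dd\mu.
  \]
  By completeness $\mathcal C_c^\infty$ is a core, so this holds for
  $\varphi=f$. With $\delta_0=\lambda(1-\frac1N)-1\in[0,\delta]$, it reads
  \begin{equation}\label{eq:hess}
    \int\Bigl\|\Hess(f)+\frac{\lambda f}Ng\Bigr\|_{\mathrm{HS}}^2\dd\mu
    \leq\lambda\delta_0.
  \end{equation}
  The locally Lipschitz function $u=(|\nabla f|^2+\lambda f^2/N)^{1/2}$ satisfies
  $u\nabla u=(\Hess(f)+\frac{\lambda f}Ng)\nabla f$ and $u\geq|\nabla f|$. Hence
  $\int|\nabla u|^2\dd\mu\leq\lambda\delta_0$, and the spectral gap gives
  $\Var_\mu(u)\leq\delta_0$. Since $\int u^2\dd\mu\geq\lambda\geq1+\delta_0$, the
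  mean $\bar u$ of $u$ satisfies
  \[
    \bar u^2\geq\lambda-\delta_0\geq\frac\lambda{1+\delta_0}\geq\frac\lambda{1+\delta}.
  \]
  The inequality $\bar u^2\leq(1+\eta)u^2+(1+\frac1\eta)(u-\bar u)^2$ then gives
  the pointwise bound
  \begin{equation}\label{eq:grad}
    |\nabla f|^2\geq\lambda\Bigl(\frac1\kappa-\frac{f^2}N\Bigr)-\frac{(u-\bar u)^2}\eta.
  \end{equation}

  Let $G(y)=(1-\kappa y^2/N)^{-N/2}$ on $[0,a]$. It is increasing and convex,
  and it solves $(\frac1\kappa-\frac{y^2}N)G'=yG$. Let
  $\phi(y)=G(\min(y_+,a))-1$. Integration by parts and \eqref{eq:grad} give
  \[
    \lambda\int f\phi(f)\dd\mu
    =\int_{\{0<f<a\}}G'(f)|\nabla f|^2\dd\mu
    \geq\lambda\int_{\{0<f<a\}}fG(f)\dd\mu-\frac\delta\eta G'(a).
  \]
  On the other hand, by the definition of $\phi$,
  \[
    \int f\phi(f)\dd\mu
    =\int_{\{0<f<a\}}fG(f)\dd\mu+G(a)\int_{\{f\geq a\}}f\,\dd\mu-\int f_+\dd\mu.
  \]
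  As $\lambda\geq1$, we obtain
  $G(a)\int_{\{f\geq a\}}f\,\dd\mu\geq\int f_+\dd\mu-\delta G'(a)/\eta$. Finally
  $f$ is centered, so the H\"older inequality and (F5) give
  $2\int f_+\dd\mu=\|f\|_1\geq\|f\|_4^{-2}\geq3^{-4}$. Dividing by $G(a)$ proves
  \eqref{eq:stein}.
\end{proof}

\begin{lemma}[Gaussian tail down to probability $\delta$]\label{le:tail}
  Let $N=\infty$. There is a universal constant $C_0>0$ such that
  \[
    \mu(f\geq h-C_0)\geq\e^{-h^2/2}
    \quad\text{whenever}\quad C_0+1\leq h\leq\sqrt{2\ell}.
  \]
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{le:stein} with $a=h-C_0\geq1$ and $\eta=a^{-2}$. We have
  $\kappa\leq4$. Since $\delta(2\ell+1)\leq2$, we also have
  $\kappa a^2=(1+\delta)(a^2+1)\leq a^2+3$. Moreover
  $\delta\leq\e^{-h^2/2}\leq\e^{-a^2/2-C_0a}$. Thus, for $C_0$ large enough,
  \[
    \int_{\{f\geq a\}}f\,\dd\mu
    \geq\Bigl(\frac{\e^{-3/2}}{162}-4a^3\e^{-C_0a}\Bigr)\e^{-a^2/2}
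    \geq10^{-3}\e^{-a^2/2}.
  \]
  By the H\"older inequality and (F5) with $p=a^2+1$ and $\lambda\leq2$, the left
  side is at most $a^2\mu(f\geq a)^{a^2/(a^2+1)}$. Increasing $C_0$ if needed,
  \[
    \mu(f\geq a)\geq10^{-6}a^{-4}\e^{-(a^2+1)/2}\geq\e^{-a^2/2-C_0a}\geq\e^{-h^2/2}.
    \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:proofmain}

\emph{The Wasserstein estimate.} The upper bound in \eqref{eq:main} is (F1).
For the lower bound, put $W=\W(\mu_t^x,\mu)$ and $A=\e^{-2\lambda t}\Lambda(x)$,
and let $s>0$ be such that $T=\e^{2s}>2$. Let $\varphi$ be continuous and
bounded, with $\inf\varphi>0$, and let $\psi=\frac12\log P_s(\varphi^2)$. By
(F3) and the triangle inequality,
\[
  \log P_s\varphi\leq Q_{T-1}\psi\leq Q_1(Q_{T-2}\psi).
\]
We use in turn (F2) for $\mu_t^x$, an optimal coupling of $\mu_t^x$ and $\mu$,
and the Jensen inequality:
\[
  \log P_{t+s}\varphi(x)
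  \leq\int Q_{T-2}\psi\,\dd\mu_t^x
  \leq\int\psi\,\dd\mu+\frac{W^2}{2(T-2)}
  \leq\frac12\log\int\varphi^2\dd\mu+\frac{W^2}{2(T-2)}.
\]
By truncation of $|\varphi|$ and the Fatou lemma, every continuous
$\varphi\in L^2(\mu)$ thus satisfies
\[
  (P_{t+s}\varphi(x))^2\leq\e^{W^2/(T-2)}\int\varphi^2\dd\mu.
\]
Choose $f\in E_1$ of unit norm with $f(x)^2=\Lambda(x)$, and take
$\varphi=1+bf$ with $b=\e^{-\lambda(t+s)}f(x)$. Both $P_{t+s}\varphi(x)$ and
$\int\varphi^2\dd\mu$ equal $1+b^2=1+AT^{-\lambda}$. Therefore
\[
  W^2\geq(T-2)\log(1+AT^{-\lambda})\geq\frac{(T-2)A}{T^\lambda+A}.
\]
For $T=k(1+A)^{1/\lambda}$ with $k>2$, the right side is at least
$\frac{k-2}{k^\lambda+1}A(1+A)^{1/\lambda-1}$. This proves \eqref{eq:main}.

We record a consequence. Let $A_\lambda=\Psi_\lambda^{-1}(1)$, which decreases
to $1$ as $\lambda\downarrow1$. Then
\begin{equation}\label{eq:tS}
  t_S\geq\frac1{2\lambda}\log\frac{\sup_S\Lambda}{A_\lambda}.
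\end{equation}

\emph{The estimate on balls.} We need a lower bound on the measure of a ball
around the mean. It is close to a special case of the Gaussian correlation
inequality for centered sets of \cite{NT25}, and has a short direct proof.

\begin{lemma}[Small balls]\label{le:small}
  Let $\nu=\e^{-U}\dd x$ be a probability measure on $\R^d$ with mean $z$, where
  $U-\frac12|\cdot|^2$ is convex and possibly infinite. Then for all
  $\theta\in(0,1]$,
  \[
    \nu\bigl(B(z,\theta\sqrt d+5)\bigr)\geq\tfrac34\e^{-dJ(\theta)}.
  \]
\end{lemma}

\begin{proof}
  Let $\sigma^2=\int|y-z|^2\dd\nu(y)$. The Poincar\'e and Chebyshev inequalities
  give $\nu(B(z,\sigma+2))\geq\frac34$. Let $Z$ have the law $\nu'$ of $\nu$
  conditioned on this ball, and put $z'=\E Z$ and $s^2=\E|Z-z'|^2$. By (F2),
  \[
    |z-z'|^2+(s-\sigma)^2\leq\W(\nu',\nu)^2\leq2\log\tfrac43\leq1.
  \]
  If $s\leq\theta\sqrt d$, then $\sigma+2\leq\theta\sqrt d+3$ and we are done.
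  Otherwise set $\alpha=\theta\sqrt d/s<1$ and $Y=z'+\alpha(Z-z')$. Since
  $|Z-z'|\leq s+4$, the variable $Y$ takes its values in $B(z,\theta\sqrt d+5)$.

  The function $U_0=U-\frac12|\cdot-z'|^2$ is convex, so
  \[
    \E U_0(Y)\leq\alpha\E U_0(Z)+(1-\alpha)U_0(z')\leq\E U_0(Z).
  \]
  The differential entropy of $Y$ is that of $Z$ plus $d\log\alpha$. With
  $\xi=s/\sqrt d$, it follows that
  \begin{align*}
    \HH(\mathrm{Law}(Y)\mid\nu)
    &\leq\HH(\nu'\mid\nu)+d\log\frac1\alpha-\frac{(1-\alpha^2)s^2}2\\
    &\leq\log\frac43+d\Bigl(\log\frac\xi\theta-\frac{\xi^2-\theta^2}2\Bigr)
    \leq\log\frac43+dJ(\theta),
  \end{align*}
  because $\log\xi-\xi^2/2$ is maximal at $\xi=1$. Finally, a law carried by a
  set $B$ has relative entropy at least $\log(1/\nu(B))$ with respect to $\nu$.
\end{proof}

Let $f\in E_1$ have unit norm, and let
$F(x)=(x-m)\cdot\int\nabla f\,\dd\mu$. Two applications of the Poincar\'e
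inequality, and \eqref{eq:hess} with $N=\infty$, give
\[
  \int(f-F)^2\dd\mu\leq\int|\nabla f-\nabla F|^2\dd\mu
  \leq\frac1\lambda\int\|\Hess(f)\|_{\mathrm{HS}}^2\dd\mu\leq\delta.
\]
Hence the set $D=\{|f-F|>2\}$ has measure at most $\delta/4$. Put
\[
  h=\min\Bigl\{R-\theta\sqrt d-6,\ \sqrt{2(\ell-dJ(\theta))_+}\Bigr\}.
\]
We prove \eqref{eq:ball} with $C=C_0+10$, so we may assume $h\geq C_0+1$. Then
$\delta\leq\e^{-h^2/2-dJ(\theta)}$. By Lemma~\ref{le:tail}, the convex set
$K=\{F\geq h-C_0-2\}$ satisfies
\[
  \mu(K)\geq\e^{-h^2/2}-\mu(D)\geq\tfrac34\e^{-h^2/2}.
\]
Let $\nu$ be $\mu$ conditioned on $K$, and let $z$ be its mean. By (F2),
\[
  |z-m|\leq\W(\nu,\mu)\leq\sqrt{2\log(1/\mu(K))}\leq h+1.
\]
Since $K$ is convex, Lemma~\ref{le:small} applies to $\nu$ and gives
\[
  \mu\bigl(K\cap B(z,\theta\sqrt d+5)\bigr)
  \geq\tfrac9{16}\e^{-h^2/2-dJ(\theta)}\geq\tfrac9{16}\delta>\mu(D).
\]
So there is a point $x\in K\cap B(z,\theta\sqrt d+5)$ outside $D$. It satisfies
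$|x-m|\leq h+\theta\sqrt d+6\leq R$ and
$\sqrt{\Lambda(x)}\geq f(x)\geq h-C_0-4$. This proves \eqref{eq:ball}.

\subsection{Proof of Corollary~\ref{co:range}}

\emph{Part (i).} The Poincar\'e inequality gives $\int|y-m|^2\dd\mu(y)\leq d$.
By \eqref{eq:main}, $\W(\mu_t^x,\mu)^2\leq\e^{-2t}(1+c^2)d$ for $x\in S$, which
is the upper bound in \eqref{eq:range}.

For the lower bound, let $\theta=1-\frac12\sqrt{\min(1,\ell_d/d)}$. Since
$\theta\geq\frac12$,
\[
  dJ(\theta)=d\int_\theta^1\frac{1-u^2}u\dd u\leq2d(1-\theta)^2\leq\frac{\ell_d}2.
\]
As $c\geq1$, \eqref{eq:ball} gives
$\sup_S\sqrt\Lambda\geq\frac12\sqrt{\min(d,\ell_d)}-C$. We conclude by
\eqref{eq:tS}, using $(1-1/\lambda)\log\ell_d\leq\delta_d\log\ell_d\leq1$ for
large $d$. In particular $t_S\to\infty$, and Lemma~\ref{le:cutoff} gives the
cutoff.

\emph{Part (ii).} We use an OU process with a wall.

\begin{lemma}[Wall]\label{le:wall}
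  For $r\geq4$, the potential $U_r(y)=\frac12y^2+(|y|-r)_+^4$ on $\R$ satisfies
  \eqref{eq:curv} and $\lambda_1\leq1+\e^{-r^2/2}$. Moreover, for $t\geq1/r$,
  \[
    \sup_{y\in\R}\W(\mu_t^y,\mu)\leq\e^{-t+1/r}(r+2+\sqrt r).
  \]
\end{lemma}

\begin{proof}
  We have $U_r''=1+12(|y|-r)_+^2$ and $\int\e^{-U_r}\dd y\geq1$. By
  \eqref{eq:CR},
  \[
    \lambda_1-1\leq24\,\e^{-r^2/2}\int_0^\infty w^2\e^{-rw}\dd w
    =\frac{48}{r^3}\e^{-r^2/2}\leq\e^{-r^2/2}.
  \]
  The function $\psi(y)=(|y|-r)_+^2$ has a Lipschitz derivative and satisfies
  $\mathcal L\psi\leq2-8\psi^2$. By the It\^o formula and the Jensen inequality,
  $\zeta(s)=P_s\psi(y)$ satisfies $\zeta'\leq2-8\zeta^2$. The function
  $\frac12+\frac1{8s}$ is a supersolution which is infinite at $s=0$, so
  $\zeta(s)\leq\frac12+\frac1{8s}$ for every starting point $y$. At $s=1/r$, the
  second moment of $\mu_s^y$ is thus at most $(r+1+\sqrt r)^2$, while that of
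  $\mu$ is at most $1$. Hence $\W(\mu_s^y,\mu)\leq r+2+\sqrt r$, and we apply
  (F1).
\end{proof}

If $\ell_d\geq d$, then $\tau_d=\frac12\log d$, and the OU potential
$\frac12|x|^2$ works by (i). Otherwise let $r=\sqrt2\,\e^{\tau_d}$, so that
$\ell_d\leq r^2/2\leq d$, and for large $d$ take
\[
  V(x)=U_r(x_1)+\frac d2(x_2^2+\cdots+x_d^2).
\]
Then $\lambda_1\leq1+\e^{-r^2/2}\leq1+\delta_d$. Part (i), with $r^2/2$ in place
of $\ell_d$, gives $t_S\geq\tau_d-C$. The coordinates are independent, and the
last $d-1$ of them contract at rate $d$. Thus for $x\in S$ and $t\geq1$,
\[
  \W(\mu_t^x,\mu)^2\leq Cr^2\e^{-2t}+(c^2d+1)\e^{-2dt},
\]
which gives $t_S\leq\tau_d+C$ for large $d$.

\subsection{Proof of Theorem~\ref{th:threshold}}

Since $\lambda_1\to1$, part (i) follows from Corollary~\ref{co:range}:
sufficiency comes from \eqref{eq:range}, and necessity from the choice
$\tau_d=\frac12\log\min(d,\ell_d)$. Part (iii) follows from (i) and (ii).

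Let $c<1$. If $\liminf\ell_d/d>J(c)$, choose $\theta<c$ with
$J(\theta)<\liminf\ell_d/d$. By \eqref{eq:ball},
$\liminf d^{-1}\sup_S\Lambda>0$. Then \eqref{eq:tS} and \eqref{eq:main} give
$t_S=\frac12\log d+O(1)$, and Lemma~\ref{le:cutoff} applies. The rest of (ii)
follows from the next lemma. If $\liminf\ell_d/d<j(c)$, we use its potentials
along a subsequence realizing the lower limit, and the OU potential in the other
dimensions.

\begin{lemma}[Hiding the slow direction]\label{le:hide}
  For $c\in(0,1)$, there are $j(c)\in(0,J(c)]$, $v\in(0,1)$, and smooth even
  potentials satisfying \eqref{eq:curv}, such that as $d\to\infty$,
  \[
    \lambda_1\leq1+\e^{-(j(c)-o(1))d}
    \quad\text{and}\quad
    t_{B(0,c\sqrt d)}\leq\frac{v+o(1)}2\log d.
  \]
  One can take $j(c)\geq\frac17\log\frac1c$ for small $c$.
\end{lemma}

\begin{proof}
  \emph{Construction.} Fix $c^2<b_1<b_2<v<1$, and put
  \[
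    \omega=\frac1v-1,\qquad t_0=\frac{b_1-c^2}3,\qquad\alpha=\frac{2c}{t_0}.
  \]
  Fix a smooth convex $\chi:\R\to\R$ with $\chi(s)=0$ for $s\leq-1$ and
  $\chi(s)=s$ for $s\geq1$. For $x=(y,z)\in\R\times\R^{d-1}$, let
  \[
    p(y)=\alpha\sqrt{d(1+y^2)},\qquad
    q(z)=\frac\omega2(|z|^2-b_1d),\qquad
    V(x)=\frac{|x|^2}2+q+\chi(p-q).
  \]
  As $0\leq\chi'\leq1$, the map $(p,q)\mapsto q+\chi(p-q)$ is convex and
  non-decreasing in each variable, so \eqref{eq:curv} holds. On the open set
  $\Omega=\{q>p+1\}$, the potential $V$ agrees up to a constant with
  $\widetilde V(y,z)=\frac12y^2+\frac1{2v}|z|^2$. Let
  $\widetilde\mu\propto\e^{-\widetilde V}$ be the corresponding Gaussian law.

  \emph{Spectral gap.} Outside $\Omega$, and for large $d$, either
  $|z|^2\leq b_2d$ or $|y|\geq\frac{\omega(b_2-b_1)}{2\alpha}\sqrt d-2$. The
  Chernoff bounds for the chi-square and Gaussian laws give
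  \[
    \widetilde\mu(\Omega^c)\leq\e^{-(j-o(1))d},\qquad
    j=\min\Bigl\{J\bigl(\sqrt{b_2/v}\bigr),\ \frac{\omega^2(b_2-b_1)^2}{8\alpha^2}\Bigr\}
    \in(0,J(c)].
  \]
  The density of $\mu$ with respect to $\widetilde\mu$ is proportional to
  $\e^{-\chi(p-q)}$, which is at most $1$ and equals $1$ on $\Omega$. Thus
  $\mu(\Omega^c)\leq\widetilde\mu(\Omega^c)$ and
  $\DTV(\mu,\widetilde\mu)\leq\widetilde\mu(\Omega^c)$. The function
  $\partial_{yy}V-1=\chi''p'^2+\chi'p''$ is $O(d)$ uniformly, and vanishes on
  $\Omega$. By \eqref{eq:CR}, $\lambda_1\leq1+\e^{-(j-o(1))d}$.

  For small $c$, choose $v=\frac12$, $b_1=c^{1/3}$ and $b_2=2c^{1/3}$. The two
  terms defining $j$ are then equivalent to $\frac16\log\frac1c$ and
  $c^{-2/3}/288$ as $c\to0$, so $j\geq\frac17\log\frac1c$.

  \emph{The radial motion.} Let $X=(Y,Z)$ start in $B(0,c\sqrt d)$. All the
  estimates below are uniform in the starting point, and $d$ is large. Writing
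  $B=(B^Y,B^Z)$,
  \[
    \dd Y_t=-\bigl(Y_t+\chi'p'(Y_t)\bigr)\dd t+\sqrt2\,\dd B^Y_t,\qquad
    \dd Z_t=-k_tZ_t\,\dd t+\sqrt2\,\dd B^Z_t,
  \]
  where $\chi'$ is evaluated at $p(Y_t)-q(Z_t)$, and
  $k_t=1+\omega(1-\chi')\in[1,1/v]$. The process $R_t=|Z_t|^2/d$ satisfies
  \[
    R_t=R_0+2\int_0^t\Bigl(1-\frac1d-k_sR_s\Bigr)\dd s+\mathcal M_t,
    \qquad\langle\mathcal M\rangle_t=\frac8d\int_0^tR_s\,\dd s,
  \]
  for a martingale $\mathcal M$. Since $\E R_s\leq1+2s$, the Doob inequality
  shows that the event $\mathcal E=\{\sup_{t\leq\log d}|\mathcal M_t|\leq d^{-1/4}\}$
  has probability $1-o(1)$. On $\mathcal E$,
  \begin{equation}\label{eq:Rup}
    R_t\leq c^2+2t+d^{-1/4}\quad\text{for }t\leq\log d.
  \end{equation}
  Fix $b_3\in(b_2,v)$, and put $\gamma=1-b_3/v$ and $t_1=1+1/\gamma>t_0$. The
  drift of $R$ is at least $\gamma$ whenever $R\leq b_3$. On $\mathcal E$, the
  process $R$ therefore reaches $b_3$ before time $t_1$. Considering the last
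  time before $t$ at which $R\geq b_3$, we get
  \begin{equation}\label{eq:Rlow}
    R_t\geq b_3-2d^{-1/4}\geq b_2\quad\text{for }t_1\leq t\leq\log d.
  \end{equation}

  \emph{The slow coordinate.} Let $T$ be the first time at which $|Y|\leq1$. On
  $\mathcal E$ and for $t\leq t_0$, \eqref{eq:Rup} gives $q(Z_t)\leq0$, hence
  $\chi'=1$. Moreover $|p'(y)|\geq\alpha\sqrt{d/2}$ for $|y|\geq1$. Thus on
  $\mathcal E\cap\{T>t_0\}$,
  \[
    1\leq|Y_{t_0}|\leq c\sqrt d-\alpha t_0\sqrt{d/2}+\sqrt2\,|B^Y_{t_0}|
    =-(\sqrt2-1)c\sqrt d+\sqrt2\,|B^Y_{t_0}|.
  \]
  It follows that $T\leq t_0$ with probability $1-o(1)$. Since $yp'(y)\geq0$, the
  process $Y_t^2-2t$ is a local supermartingale. By optional stopping, the
  probability that $|Y|$ goes from at most $1$ to $\log d$ within a time
  $\log d$ is at most $(1+2\log d)/(\log d)^2$. Together with \eqref{eq:Rup} and
  \eqref{eq:Rlow}, this shows that with probability $1-o(1)$,
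  \begin{equation}\label{eq:good}
    |Y_{t_1}|\leq\log d,\qquad|Z_{t_1}|^2\leq(2t_1+2)d,\qquad
    X_t\in\Omega\ \text{ for all }t\in[t_1,\log d].
  \end{equation}

  \emph{Conclusion.} Let $\widetilde X$ be the diffusion with potential
  $\widetilde V$, started from $X_{t_1}$ at time $t_1$ and driven by the same
  noise. On the event \eqref{eq:good}, $X=\widetilde X$ on $[t_1,\log d]$. From a
  point satisfying the first two bounds in \eqref{eq:good}, the squared
  Wasserstein distance to $\widetilde\mu$ after a time $s$ is at most
  \[
    \e^{-2s}\bigl((\log d)^2+1\bigr)+\e^{-2s/v}(2t_1+3)d.
  \]
  This tends to $0$ for $s=\frac v2\log d+\log\log d$. Let $t'=t_1+s+1\leq\log d$.
  By (F4) for $\widetilde V$ and the Pinsker inequality, the law of
  $\widetilde X_{t'}$ is at total variation distance $o(1)$ from $\widetilde\mu$.
  Hence $\DTV(\mu_{t'}^x,\mu)\to0$ uniformly on the ball. By \eqref{eq:WTV} the
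  same holds for $\W$, and so $t_{B(0,c\sqrt d)}\leq t'$ for large $d$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:riem}}

The proof of \eqref{eq:main} and \eqref{eq:tS} in Section~\ref{ss:proofmain}
uses only (F1)--(F3), so it is valid on $M$.

For \eqref{eq:supN}, let $r^2=N(1-\delta^{2/N})\leq\min(N,2\ell)$. We may assume
that $\ell$ exceeds a large universal constant. Apply Lemma~\ref{le:stein} with
$\eta=3\log(\ell)/\ell<1$, and with $a$ defined by $\kappa a^2=(1-\eta)r^2$. Then
$1-\kappa a^2/N\geq\eta$ and $\kappa a\leq2\sqrt{2\ell}$. The Bernoulli
inequality gives
\[
  \Bigl(1-\frac{\kappa a^2}N\Bigr)^{N/2}
  \geq\Bigl(1-\frac{r^2}N\Bigr)^{(1-\eta)N/2}=\delta^{1-\eta}=\delta\ell^3.
\]
The right side of \eqref{eq:stein} is thus at least
$\delta(\ell^3/162-2\sqrt{2\ell}/\eta^2)$, which is positive for large $\ell$.
Hence
\[
  \sup_M\sqrt\Lambda\geq\sup_Mf\geq a\geq r(1-2\eta-\delta)\geq r-C.
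\]

For \eqref{eq:ballM}, let $\sigma=\int d_M(o,y)\dd\mu(y)$ and
$h=\min(R-\sigma-1,\sqrt{2\ell})$. We may assume $h\geq C_0+1$. By (F2), the
complement of $B(o,R)$ has measure at most $\e^{-(h+1)^2/2}$. By
Lemma~\ref{le:tail}, the ball must then meet the set $\{f\geq h-C_0\}$.

\subsection{Proof of Corollary~\ref{co:riem}}

\emph{Part (i).} As $\delta\to0$, we have $A_\lambda\to1$ and
$\delta\log\ell\to0$. So \eqref{eq:tS} and \eqref{eq:supN} with $N=\infty$ give
$t_M\geq\frac12\log(2\ell)-o(1)$, uniformly in $M$. Lemma~\ref{le:wall} with
$r=\sqrt{2\ell}$ gives the matching example. To make it smooth, convolve the
convex function $(|y|-r)_+^4$ with a narrow even mollifier. This preserves
\eqref{eq:curv} and increases $|U_r'|$, so $\mathcal L\psi\leq2-8\psi^2$ still
holds, and the bound on $\lambda_1$ persists because $48/r^3<1$. The cutoff
follows from Lemma~\ref{le:cutoff}.

\emph{Part (ii).} We have $N(1-\delta^{2/N})\geq\frac12\min(N,\ell)$, and
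\[
  \Bigl(1-\frac1\lambda\Bigr)\log(1+\min(N,\ell))
  \leq\Bigl(\delta+\frac1N\Bigr)\log(1+\min(N,\ell))\leq2.
\]
Hence \eqref{eq:tS}, \eqref{eq:supN} and $t_M\geq0$ give
$t_M\geq\frac12\log(1+\min(N,\ell))-C$. For the sphere we can let $\delta\to0$,
and we get $t_M\geq\frac12\log N-C$. On the other hand, \eqref{eq:main} gives
$t_M\leq\log(1+\mathrm{diam}(M))$, and $\mathrm{diam}(M)\leq\pi\sqrt{N-1}$ by the
Bonnet--Myers theorem. This proves the claim on the supremum.

It remains to find a manifold in the class with diameter at most
$C(1+\sqrt\ell)$. Let $r=2\sqrt\ell+C_1$, where $C_1\geq1$ is a large universal
constant. If $r\geq\sqrt N$, we take the sphere. Otherwise let
$r_0=r/\sqrt N<1$. We use the sharpness of the comparison theorem of
\cite{Kro92} and \cite{BQ00}, see \citet[Th.~2 and Sec.~5]{AC13}: over closed
$N$-dimensional manifolds with $\Ric\geq(N-1)g$ and diameter at most $2r_0$, the
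infimum of the spectral gap is the Neumann spectral gap of $[-r_0,r_0]$ with
weight $\cos^{N-1}$. With the test function $\sin$ and an integration by parts,
the latter is at most
\[
  \frac{\int_0^{r_0}\cos^{N+1}}{\int_0^{r_0}\sin^2\cos^{N-1}}
  =N+\frac{\sin(r_0)\cos^N(r_0)}{\int_0^{r_0}\sin^2\cos^{N-1}}
  \leq N\bigl(1+Cr\e^{-r^2/2}\bigr)<N(1+\delta).
\]
Here we used $\cos(r_0)\leq\e^{-r_0^2/2}$ and
$\int_0^{1/\sqrt N}\sin^2\cos^{N-1}\geq N^{-3/2}/C$, and then chose $C_1$ large
enough. So one of these manifolds has spectral gap less than $N(1+\delta)$.
Multiplying its metric by $N-1$, we obtain a manifold in the class with diameter
at most $2r$.

\end{document}
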